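# Embedded Trefftz DG methods for arbitrary linear differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embedded Trefftz discontinuous Galerkin methods use the differential equation to eliminate most unknowns element by element. The stability of this elimination has so far been proved one equation at a time. We prove that a stable elimination exists for every scalar linear differential operator with measurable coefficients, of any order and type, without a condition on the mesh size. For order $m$ and degree $p$, it leaves the classical number $\dim\mathbb P^p-\dim\mathbb P^{p-m}$ of unknowns per element. It loses at most a factor $C^p$ against the full polynomial space, with $C$ independent of the operator. On polytopes in $\mathbb R^d$, keeping $n$ unknowns lowers this factor to $\exp(Cp^d/n)$, up to a power of $p$. The dimension count and both stability exponents are sharp. For fixed degree, we extend the result to systems.

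**Keywords:** Trefftz methods, discontinuous Galerkin methods, local stability, measurable coefficients, polynomial inequalities

**MSC:** 65N12, 65N30, 65M60, 41A17

## 1 Introduction

Trefftz methods approximate the solution of a partial differential equation (PDE) by functions that solve the equation locally. In a discontinuous Galerkin (DG) method of degree $p$ in $d$ variables, this lowers the number of global unknowns per element from $O(p^d)$ to $O(p^{d-1})$. For a homogeneous operator of order $m$ with constant coefficients, the polynomial solutions have dimension
$$N_p:=\dim\mathbb P^p-\dim\mathbb P^{p-m}.$$
Most operators have no polynomial solutions. The basic question is for which equations the same reduction is nevertheless possible.

Quasi-Trefftz methods impose the equation on a Taylor expansion. Imbert-Gérard, Moiola, Perinati and Stocker [11] obtain optimal $h$-rates in this way for scalar operators of any order. They need coefficients and data in $C^{p-m}$, solutions in $C^{p+1}$ and, for the dimension count, a nonvanishing principal part.

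The embedded Trefftz method of Lozinski [15] and of Lehrenfeld and Stocker [14] imposes the equation weakly. Lederer, Lehrenfeld, Stocker and Voulis [13] reduce its analysis to a few assumptions, chiefly the stability of the local problems. They verify this by perturbing a constant-coefficient operator. That requires Lipschitz leading coefficients, a sufficiently fine mesh and, for advection, a velocity bounded away from zero. The dependence on $p$ is not tracked. In [13, Section 4.4] they also propose splitting the polynomial space at a singular value threshold. This is stable by construction, but no bound is given on the number of global unknowns that remain.

Later papers treat the Helmholtz equation [19], the Oseen problem [20] and reaction-diffusion on anisotropic meshes [7], each with its own local analysis. As noted in [16], the approximation theory has remained problem-dependent.

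For uniformly elliptic equations in divergence form with rough coefficients, non-polynomial spectral spaces [1] are now known to converge like $\exp(-cn^{1/(d-1)})$; see [9] and the references there. That theory rests on ellipticity and on oversampling, neither of which is used here.

**Contributions.**

- We prove local stability with exactly $N_p$ global unknowns per element for every scalar linear operator with measurable coefficients. The operator may degenerate, change type or change order inside an element. The constant is $C^p$, and on convex elements $C$ depends only on $d$ and $m$.
- We determine the worst-case relation between stability and the number $n\ge N_p$ of global unknowns on a polytope. Up to powers of $p$, the stability constant is at most $\exp(Cp^d/n)$, and it can be as large as $\exp(cp^d/n)$.
- We deduce that a stable and consistent DG method can be reduced to $N_p$ unknowns per element with no resolution condition. With $O(p^{d-1})$ unknowns, exponential convergence is retained on any fixed polytopal mesh.
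- For fixed degree, we prove the corresponding local result for systems with measurable coefficients.

**Outline.** Section 2 gives two examples that show what can be expected. Section 3 defines the method, states the main result (Theorem 3.1) and derives the error bounds. Section 4 proves Theorem 3.1 and treats systems. Section 5 contains applications.

## 2 Examples of Trefftz reductions

### 2.1 Classical polynomial Trefftz DG

A homogeneous constant-coefficient operator of order $m$ maps $\mathbb P^p$ into $\mathbb P^{p-m}$, so its kernel has dimension at least $N_p$. A space that approximates all solutions as well as $\mathbb P^p$ does, up to a constant, must contain this kernel. Hence no general result can use fewer than $N_p$ unknowns. With this number, an exponential constant is unavoidable even for the Laplacian.

**Lemma 2.1.** *Let $K=(-1,1)^2$. Suppose that a real space $\mathbb T$ of dimension at most $2p+1$ satisfies*
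$$\inf_{v\in\mathbb T}\|u-v\|_{H^2(K)}\le\Theta\inf_{v\in\mathbb P^p}\|u-v\|_{H^2(K)}$$
*for all harmonic polynomials $u$. Then $\Theta\ge c\,p^{-4}\,1.1^p$.*

*Proof.* The space $\mathbb T$ must consist of the harmonic polynomials of degree at most $p$. Take $u=\operatorname{Re}(x_1+ix_2)^{p+1}$. In its binomial expansion, replace each power of $x_1$ and $x_2$ by the monic Chebyshev polynomial of the same degree. This changes $u$ by an element of $\mathbb P^p$ and gives a polynomial bounded by $4$ on $K$. By Markov's inequality, the infimum on the right is at most $Cp^4$.

For $v\in\mathbb T$ we have $|\nabla(u-v)|=(p+1)|P(x_1+ix_2)|$, with $P$ monic of degree $p$. By Pólya's inequality [17, Chapter 5], the set $\{|P|\le t^p\}$ has area at most $\pi t^2$. Since $1.21\pi<4$, the infimum on the left is at least $c\,1.1^p$. ∎

### 2.2 Embedded Trefftz DG at a stagnation point

The usual local problem asks for $v\in\mathbb P^p$ with $(Lv-f,q)_K=0$ for all $q\in\mathbb P^{p-m}$. It can fail on arbitrarily small elements. Take
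$$K=(-h,h)^d,\qquad L=-x\cdot\nabla+(p-1),\qquad u=x_1^{p+1},\qquad f=Lu=-2x_1^{p+1}.$$
This operator satisfies the usual positivity condition for advection-reaction problems. The space $L\mathbb P^p$ is spanned by $\mathbb P^{p-2}$ and the homogeneous polynomials of degree $p$.

Let $q$ be the Legendre polynomial of degree $p-1$ in $x_1/h$. By orthogonality and parity, $q\perp L\mathbb P^p$. However, $(f,q)_K\ne0$, so the local problem has no solution. We therefore let the local test space depend on the operator.

## 3 The local-global decomposition for a general operator

### 3.1 Continuous problem

Let $d\ge2$ and $p\ge m\ge1$. Functions may be real or complex valued. On a bounded domain $\Omega\subset\mathbb R^d$ we consider
$$Lu=\sum_{|\alpha|\le m}a_\alpha\,\partial^\alpha u=f .$$

**Assumption 1.** The coefficients $a_\alpha$ are measurable, and at almost every point at least one of them is nonzero.

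Boundary and initial conditions enter only through the DG method in Section 3.4.

### 3.2 Underlying discrete spaces and other notation

Let $\mathcal K_h$ be a finite mesh of open elements, $\mathbb V_h=\prod_K\mathbb P^p(K)$ and $Q=(-1,1)^d$. We write $\|\cdot\|_K$ for the $L^2(K)$-norm.

**Assumption 2.** There is $R\ge1$ such that each element has the form $K=F_K(\hat K)$, with $F_K$ affine and invertible and $Q\subset\hat K\subset RQ$.

By John's theorem this holds with $R=d^{3/2}$ for all convex elements, whatever their aspect ratio. By a polytope we mean the interior of a finite union of nondegenerate simplices. All simplices can be given the same $\hat K$.

Define scaled derivatives and norms by
$$D_K^\alpha v=\big(\partial^\alpha(v\circ F_K)\big)\circ F_K^{-1},\qquad \|v\|_{k,K}^2=\sum_{|\alpha|\le k}\|D_K^\alpha v\|_K^2 .$$
On $K$, write $L=\sum_{|\alpha|\le m} a^K_\alpha D_K^\alpha$ and normalize the equation pointwise:
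$$\omega_K=\Big(\sum_\alpha|a^K_\alpha|^2\Big)^{1/2},\qquad A_K=\omega_K^{-1}L .$$
The Cauchy–Schwarz inequality gives
$$\|A_Kv\|_K\le\|v\|_{m,K}\qquad\forall v\in H^m(K).\tag{1}$$

### 3.3 Local subproblems

We apply the singular value construction of [13, Section 4.4] to $A_K$, but split at a prescribed index. Let $\varphi_1,\varphi_2,\dots$ be an $L^2(K)$-orthonormal basis of $\mathbb P^p$ with
$$(A_K\varphi_i,A_K\varphi_j)_K=\sigma_i^2\delta_{ij},\qquad 0\le\sigma_1\le\sigma_2\le\cdots.$$
For $N_p\le n<\dim\mathbb P^p$, set
$$\mathbb T_h(K)=\operatorname{span}\{\varphi_i:i\le n\},\qquad \mathbb L_h(K)=\operatorname{span}\{\varphi_i:i>n\},\qquad \mathbb Q_h(K)=A_K\mathbb L_h(K).$$
The local problem is to find $u_{\mathbb L}|_K\in\mathbb L_h(K)$ with
$$(A_Ku_{\mathbb L},q)_K=(f/\omega_K,q)_K\qquad\forall q\in\mathbb Q_h(K).\tag{2}$$
It is independent of the global unknowns, because $A_K\mathbb T_h(K)\perp\mathbb Q_h(K)$. Its inf-sup constant in $L^2(K)$ is $\sigma_{n+1}$. By the min-max principle, no other local space of codimension $n$ and no other test space gives a larger constant.

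**Theorem 3.1 (Local stability).** *Let Assumptions 1 and 2 hold.*

*(a) With $C$ depending only on $d$, $m$ and $R$,*
$$\sigma_{N_p+1}\ge C^{-p}.$$

*(b) If $\hat K$ is a polytope, then with $C$ depending only on $m$ and $\hat K$,*
$$\sigma_{n+1}\ge p^{-d}\exp(-Cp^d/n)\qquad\text{for }N_p\le n<\dim\mathbb P^p .$$

*(c) These bounds are sharp. For a homogeneous constant-coefficient operator of order $m$ we have $\sigma_{N_p}=0$. For $K=\hat K=Q$ and every $n$ as in (b), there is an operator of order $m$ satisfying Assumption 1 with*
$$\sigma_{n+1}\le C\,p^{3m+2d}\exp(-cp^d/n),$$
*where $c,C>0$ depend only on $d$ and $m$.*

The proof is given in Section 4. It follows that the affine space $u_{\mathbb L}+\mathbb T_h(K)$ approximates solutions as well as the full polynomial space does, up to a constant independent of $L$.

**Corollary 3.2.** *Let $k\ge m$, and let $u\in H^k(K)$ satisfy $Lu=f$. Then there is $\Pi_Ku\in u_{\mathbb L}+\mathbb T_h(K)$ with*
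$$\|u-\Pi_Ku\|_{k,K}\le\Theta\inf_{v\in\mathbb P^p}\|u-v\|_{k,K},\qquad \Theta\le C^p.$$
*If $\hat K$ is a polytope, then also $\Theta\le p^{2k+d}\exp(Cp^d/n)$. The constants depend on $k$ and otherwise as in Theorem 3.1.*

*Proof.* For $v\in H^m(K)$ define
$$\Pi_Kv=\sum_{i\le n}(v,\varphi_i)_K\,\varphi_i+\sum_{i>n}\sigma_i^{-2}(A_Kv,A_K\varphi_i)_K\,\varphi_i .$$
This is a projection onto $\mathbb P^p$, and for $v=u$ the second sum is $u_{\mathbb L}$. Bessel's inequality and (1) give
$$\|\Pi_Kv\|_K\le(1+\sigma_{n+1}^{-1})\|v\|_{m,K}.$$
On $\mathbb P^p$, the norm $\|\cdot\|_{k,K}$ is at most $C^p\|\cdot\|_K$ in general and at most $Cp^{2k}\|\cdot\|_K$ on polytopes. Now apply Theorem 3.1 and the identity $u-\Pi_Ku=(\mathrm{id}-\Pi_K)(u-v)$ for $v\in\mathbb P^p$. ∎

### 3.4 Global problem and a-priori error analysis

Let $\mathbb T_h=\prod_K\mathbb T_h(K)$. An underlying DG method consists of a finite-dimensional Hilbert space $\mathbb W_h$, a form $a_h$ on $H^k(\mathcal K_h)\times\mathbb W_h$ with $k\ge m$, and a functional $\ell_h$. The error is measured in a norm $\|\cdot\|_{\mathbb V_h}$.

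**Assumption 3.** The solution satisfies $u\in H^k(\mathcal K_h)$ and $a_h(u,\cdot)=\ell_h$. There are $\alpha_h,M_h>0$ and weights $c_K>0$ such that, with $\|v\|_\star^2=\sum_Kc_K\|v\|_{k,K}^2$,
$$\begin{aligned}
&\alpha_h\|v\|_{\mathbb V_h}\le\|a_h(v,\cdot)\|_{\mathbb W_h'}&&\forall v\in\mathbb T_h,\\
&\|v\|_{\mathbb V_h}\le\|v\|_\star,\qquad\|a_h(v,\cdot)\|_{\mathbb W_h'}\le M_h\|v\|_\star&&\forall v\in H^k(\mathcal K_h).
\end{aligned}$$

The first inequality holds whenever the underlying method is inf-sup stable on $\mathbb V_h\times\mathbb W_h$. The reduced method is
$$u_h=\operatorname*{argmin}_{v\in u_{\mathbb L}+\mathbb T_h}\|a_h(v,\cdot)-\ell_h\|_{\mathbb W_h'} .\tag{3}$$
This is the coupled problem of [13] with optimal test functions. If $a_h$ is coercive, one may take $\mathbb W_h=\mathbb T_h$, and (3) is then the ordinary Galerkin method on $u_{\mathbb L}+\mathbb T_h$.

**Corollary 3.3.** *Under Assumptions 1–3, problem (3) has a unique solution, and with $\Theta$ from Corollary 3.2,*
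$$\|u-u_h\|_{\mathbb V_h}\le\Big(1+\frac{M_h}{\alpha_h}\Big)\,\Theta\inf_{v_h\in\mathbb V_h}\|u-v_h\|_\star .$$

*Proof.* The map $v\mapsto a_h(v,\cdot)$ is injective on $\mathbb T_h$, so the minimizer is unique. Let $\Pi u|_K=\Pi_Ku$ and $e=u_h-\Pi u\in\mathbb T_h$. By consistency, $a_h(e,\cdot)$ is the orthogonal projection of $a_h(u-\Pi u,\cdot)$ onto $a_h(\mathbb T_h,\cdot)$ in $\mathbb W_h'$. Hence $\alpha_h\|e\|_{\mathbb V_h}\le M_h\|u-\Pi u\|_\star$. The triangle inequality and Corollary 3.2 finish the proof. ∎

**Remark 3.4.** For non-coercive problems, (3) can be solved in saddle-point form, as in [5]. Consider the usual broken $H^1$ test norm on a shape-regular simplicial mesh. Replacing the test function in the jump terms by its elementwise mean gives an equivalent norm, by the trace and Poincaré inequalities. In that norm the mean-free test functions can be eliminated locally. This leaves a sparse system with $n+1$ unknowns per element.

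**Remark 3.5.** The equation is used in strong form on each element. Divergence-form operators whose leading coefficient jumps inside an element are therefore not covered. All integrals are assumed to be exact.

## 4 Tools to prove local stability

In this section, constants depend only on $d$ and $m$ unless stated otherwise. An operator on $Q$ is called *normalized* if its coefficients are measurable and $\sum_\alpha|a_\alpha|^2=1$.

### 4.1 Polynomial inequalities

Let $[g]$ denote the largest modulus of a monomial coefficient of $g$. On $\mathbb P^p$, the norms $[g]$, $\|g\|_Q$ and $\|g\|_{W^{k,\infty}(RQ)}$ are equivalent up to factors $C^p$, with $C=C(d,k,R)$.

Besides the inequalities of Markov and Bernstein, we use two classical results for polynomials $g$ of degree at most $q$, where $q\ge1$.

*Remez inequality* [4]. If $g\ne0$ and $B\subset\mathbb R^j$ is a box, then
$$\big|\{x\in B:|g(x)|\le\delta\sup\nolimits_B|g|\}\big|\le4j\,\delta^{1/q}|B|.\tag{4}$$

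*Logarithmic derivative inequality* [2, Section 7.2]. In one variable, with an absolute constant $C$,
$$\big|\{t\in\mathbb R:|g'(t)|>\lambda|g(t)|\}\big|\le Cq/\lambda\qquad\forall\lambda>0.\tag{5}$$

The complex-valued cases follow from the real ones by taking real and imaginary parts, after a rotation in the case of (4).

### 4.2 A polynomial near a multiple zero

Let $g(t)=\gamma\prod_j(t-\zeta_j)\ne0$ have degree at most $p$ and be divisible by $t^m$. The *scale* $r$ always ranges over $\frac12,\frac14,\frac18,\dots$. Put $I_r=[r/2,r]$ and
$$Z_r=\#\{j:|\zeta_j|\le r\},\qquad E_r=\sum_j\min\Big(\frac{|\zeta_j|}r,\frac r{|\zeta_j|}\Big),\qquad M_r=|\gamma|\prod_j\max(r,|\zeta_j|).$$
Zeros at the origin contribute nothing to $E_r$. Considering each zero separately gives
$$m\le Z_r\le p,\qquad \sum_rE_r\le4p,\qquad M_r\le2^{Z_r}M_{r/2},\qquad M_{1/2}\ge3^{-p}[g].\tag{6}$$
When $E_r$ is small compared with $Z_r$, the logarithmic derivatives of $g$ behave like those of $t^{Z_r}$. This is an elementary relative of the Wiman–Valiron principle [10].

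**Lemma 4.1.** *There are $\eta,c_1\in(0,1)$, depending only on $m$, with the following property. If $E_r\le\eta Z_r$, then on a subset of $I_r$ of relative measure at least $3/4$,*
$$|g(t)|\ge c_1^pM_r,\qquad c_1\Big(\frac{Z_r}r\Big)^k\le\frac{|g^{(k)}(t)|}{|g(t)|}\le c_1^{-1}\Big(\frac{Z_r}r\Big)^k\quad(0\le k\le m).$$

*Proof.* Write $Z=Z_r$, $E=E_r$ and $(Z)_k=Z(Z-1)\cdots(Z-k+1)$. Factor $g=g_1g_2$, where $g_1$ contains the zeros with $r/4<|\zeta_j|<2r$. Then $\deg g_1\le4E$. Applying (5) to $g_1,\dots,g_1^{(m-1)}$ gives, outside one eighth of $I_r$,
$$|t^kg_1^{(k)}/g_1|\le(CE)^k\qquad(1\le k\le m).$$

For the zeros of $g_2$ put $y_j=t/(t-\zeta_j)$. Let $y_j^0=1$ if $|\zeta_j|\le r/4$, and $y_j^0=0$ if $|\zeta_j|\ge2r$. For $t\in I_r$ we have $\sum_j|y_j-y_j^0|\le4E$. The number $Z'=\sum_jy_j^0$ satisfies $0\le Z-Z'\le4E$.

The quantity $t^kg_2^{(k)}/g_2$ is the sum of $y_{j_1}\cdots y_{j_k}$ over ordered tuples of distinct indices. Therefore
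$$|t^kg_2^{(k)}/g_2-(Z')_k|\le(Z'+4E)^k-(Z')^k .$$
By Leibniz's rule and $E\le\eta Z$,
$$|t^kg^{(k)}/g-(Z)_k|\le C\eta Z^k .$$
Since $Z\ge m$, we have $m^{-m}Z^k\le(Z)_k\le Z^k$. The derivative bounds follow for small $\eta$.

For every $\zeta\in\mathbb C$, the mean of $\log^+\big(\max(r,|\zeta|)/|t-\zeta|\big)$ over $t\in I_r$ is bounded by an absolute constant. Summing over the zeros and using Markov's inequality for integrals gives $|g(t)|\ge e^{-Cp}M_r$ outside another eighth of $I_r$. ∎

### 4.3 Stability at the classical Trefftz dimension

**Proposition 4.2.** *Let $A$ be normalized. Every subspace $W\subset\mathbb P^p$ with $\dim W>N_p$ contains some $w\ne0$ with $\|Aw\|_Q\ge C^{-p}\|w\|_Q$.*

For every hyperplane, $W$ contains a polynomial that vanishes on it to order $m$. Near the hyperplane, the transversal derivatives of this polynomial dominate. We show that for a random hyperplane, the coefficients of $A$ cannot cancel these derivatives on many scales.

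*Proof.* Choose Borel representatives of the coefficients that are normalized at every point. For an $L^2(Q)$-orthonormal basis $(w_i)$ of $W$, put
$$\rho(x)=\Big(\sum_i|Aw_i(x)|^2\Big)^{1/2},\qquad\bar\rho=\|\rho\|_Q .$$
Then $|Aw(x)|\le\rho(x)\|w\|_Q$ for $w\in W$. Since $\dim W\le C^p$, it suffices to prove $\bar\rho\ge C^{-p}$.

*Step 1: choice of a hyperplane.* Let $(s,\nu,y)$ be uniformly distributed in
$$\big(-\tfrac14,\tfrac14\big)\times\big(-\tfrac1{4d},\tfrac1{4d}\big)^{d-1}\times(-1,1)^{d-1}.$$
For $0<t\le\frac12$ put $X(t)=(s+\nu\cdot y+t,\,y)\in Q$. For fixed $t$ and $\nu$, the map $(s,y)\mapsto X(t)$ is injective with Jacobian one. Hence every measurable $\Phi\ge0$ satisfies
$$\mathbb E\,\Phi(X(t),\nu)\le C\int_Q\mathbb E_\nu\Phi(x,\nu)\,dx.\tag{7}$$

For $0\le k\le m$ define
$$\mu_k(x)=\Big(\sum_{|\alpha|=k}|a_\alpha(x)|^2\Big)^{1/2},\qquad b_k(x,\nu)=\sum_{|\alpha|=k}a_\alpha(x)(1,-\nu)^\alpha .$$
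Let $\pi_r$ be the fraction of $t\in I_r$ for which, at $x=X(t)$, one of the inequalities
$$|b_k(x,\nu)|\ge r^{1/8}\mu_k(x)\quad(0\le k\le m),\qquad\rho(x)\le\bar\rho/r\tag{8}$$
fails. As a polynomial in $\nu$, $b_k$ has the coefficients $\pm a_\alpha(x)$ with $|\alpha|=k$, so its supremum is at least $c\mu_k(x)$. By (4), Chebyshev's inequality and (7),
$$\mathbb E\,\pi_r\le Cr^{1/(8m)}.$$

Next we record the frequencies at which terms of different order can cancel. Let $D=4m2^mc_1^{-2}$. Let $\Lambda(x,\nu)$ be the set of $\lambda\in2^{\mathbb Z}$ for which there are $j\ne k$ with $b_jb_k\ne0$ and
$$D^{-1}\le\frac{|b_j|\lambda^j}{|b_k|\lambda^k}\le D.$$
This set has at most $C$ elements. Let $\theta(r,\lambda)$ be the fraction of $t\in I_r$ with $\lambda\in\Lambda(X(t),\nu)$. For a fixed power of two $\kappa$, the numbers $\kappa/r$ are distinct, so (7) gives
$$\mathbb E\sum_r\theta(r,\kappa/r)\le C\int_Q\mathbb E_\nu\,\#\Lambda(x,\nu)\,dx\le C .$$
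Let $\kappa$ range over the powers of two in $[1,p]$, whose sum is at most $2p$. Then
$$S=p\sum_r\pi_r+\sum_\kappa\kappa\sum_r\theta(r,\kappa/r)$$
satisfies $\mathbb ES\le Cp$. Fix $(s,\nu)$ such that $\mathbb E_yS\le Cp$.

*Step 2: choice of a polynomial and a line.* The multiples of $(x_1-s-\nu\cdot y)^m$ have codimension $N_p$ in $\mathbb P^p$. Hence $W$ contains such a multiple $w$ with $\|w\|_Q=1$. The polynomial
$$G(t,y)=w(s+\nu\cdot y+t,\,y)$$
is divisible by $t^m$ and satisfies $[G]\ge C^{-p}$.

Let $\pi_r'$ be the fraction of $t\in I_r$ for which one of the inequalities
$$|\partial_{y_l}\partial^\gamma G(t,y)|\le p\,r^{-1/8}|\partial^\gamma G(t,y)|\qquad(|\gamma|<m,\ 1\le l<d)\tag{9}$$
fails. Applying (5) in the variable $y_l$ gives $\mathbb E_y\pi_r'\le Cr^{1/8}$.

The coefficient of some power of $t$ in $G$ is a polynomial in $y$ with supremum at least $C^{-p}$. By (4), $[G(\cdot,y)]\ge C^{-p}$ with probability at least $3/4$. We can therefore fix $y$ such that $g=G(\cdot,y)$ satisfies
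$$[g]\ge C^{-p},\qquad S+p\sum_r\pi_r'\le Cp.\tag{10}$$

*Step 3: choice of a scale.* Apply the notation of Section 4.2 to $g$. Let $\kappa_r$ be the power of two with $\kappa_r\le Z_r<2\kappa_r$. For a constant $r_0$ fixed in Step 4, call $r$ *good* if

1. $r\le r_0$ and $Z_r\ge pr^{1/2}$;
2. $E_r\le\eta Z_r$;
3. $\pi_r+\pi_r'\le1/4$;
4. $\theta(r,\kappa_r/r)\le1/4$.

The sum of $Z_r$ over the scales that violate condition 1 is at most $p\log_2(1/r_0)+p\sum_rr^{1/2}$. If condition 2, 3 or 4 fails, then $Z_r$ is bounded respectively by
$$E_r/\eta,\qquad4p(\pi_r+\pi_r'),\qquad8\kappa_r\,\theta(r,\kappa_r/r).$$
By (6) and (10),
$$\sum_{r\text{ not good}}Z_r\le Cp.$$
Since $Z_r\ge1$ on every scale, a good scale exists. Let $r$ be the largest one. At most $Cp$ scales precede it, and their values of $Z$ sum to at most $Cp$. By (6) and (10),
$$r\ge C^{-p},\qquad M_r\ge C^{-p}.\tag{11}$$

*Step 4: evaluation of $Aw$.* Put $\lambda=\kappa_r/r\ge1$. The exceptional sets cover at most three quarters of $I_r$. So there is $t\in I_r$ at which Lemma 4.1, (8) and (9) hold and $\lambda\notin\Lambda(x,\nu)$, where $x=X(t)$. In particular,
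$$c_1\lambda^k|g(t)|\le|g^{(k)}(t)|\le2^mc_1^{-1}\lambda^k|g(t)|\qquad(0\le k\le m).$$
Let $B=\max_k|b_k|\lambda^k$. By (8) and the normalization, $B\ge r^{1/8}(m+1)^{-1/2}$. Since $\lambda\notin\Lambda(x,\nu)$, all but one of the numbers $|b_k|\lambda^k$ are at most $B/D$. By the choice of $D$,
$$\Big|\sum_kb_kg^{(k)}(t)\Big|\ge\tfrac34c_1B|g(t)| .$$

In the variables $(t,y)$, the derivatives with respect to $x$ are $\partial_t$ and $\partial_{y_l}-\nu_l\partial_t$. Thus $Aw(x)=\sum_kb_kg^{(k)}(t)+\mathcal E$, where every term of $\mathcal E$ contains a $y$-derivative. Condition 1 gives $pr^{-1/8}\le2r^{3/8}\lambda$. Iterating (9) and then using (8), we obtain
$$|\mathcal E|\le C\sum_k\mu_k\sum_{j<k}(pr^{-1/8})^{k-j}|g^{(j)}(t)|\le Cr^{3/8}\sum_k\mu_k\lambda^k|g(t)|\le Cr^{1/4}B|g(t)| .$$
The last constant does not depend on $r_0$. Choose $r_0$ so that $Cr_0^{1/4}\le c_1/4$. Then
$$\bar\rho/r\ge\rho(x)\ge|Aw(x)|\ge\tfrac12c_1B|g(t)|\ge c\,r^{1/8}c_1^pM_r .$$
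By (11), $\bar\rho\ge C^{-p}$. ∎

*Proof of Theorem 3.1(a).* The $\sigma_i$ are unchanged by pulling back to $\hat K$, where $A_K$ becomes a normalized operator $A$. Apply Proposition 4.2 to the span of $\varphi_1,\dots,\varphi_{N_p+1}$. It gives $w\ne0$ with
$$\sigma_{N_p+1}\|w\|_{\hat K}\ge\|Aw\|_{\hat K}\ge\|Aw\|_Q\ge C^{-p}\|w\|_Q\ge C(d,m,R)^{-p}\|w\|_{\hat K}.\qquad∎$$

### 4.4 Larger Trefftz spaces

We apply part (a), with a lower degree, on many small cells. Summing local dimension bounds over cells is also the strategy of Bourgain and Klein [3] for the density of states. Here it works because the constant in (a) is only exponential in the degree and does not depend on the operator.

*Proof of Theorem 3.1(b).* We work on $\hat K$. By (a), for every $q\ge m$ and every normalized operator $A'$ on $Q$, there is a subspace of $\mathbb P^q$ of codimension $N_q\le Cq^{d-1}$ on which
$$\|z\|_{L^\infty(Q)}\le C_1^q\|A'z\|_Q .\tag{12}$$

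A polytope is a finite union of parallelepipeds contained in its closure. Indeed, each point of a simplex has a barycentric coordinate at least $1/(d+1)$. In the other $d$ coordinates, the grid cube of side $1/(d(d+1))$ containing the point lies in the simplex. Fix such a cover.

Let $m\le q\le p$, let $\Gamma\ge4$ be a constant chosen below, and put $\ell=\lceil3\pi d\,\Gamma p/q\rceil$. Identify each parallelepiped with $Q$, and divide it into $\ell^d$ cells using the points $\cos(i\pi/\ell)$ on each axis. Each cell $c$ has volume at least $C^{-1}\ell^{-2d}$. Let $\Psi_c:Q\to c$ be its affine parametrization and put $w_c=w\circ\Psi_c$.

Consider one of the intervals $I$ of the partition, with midpoint $\cos\vartheta_0$ and $\vartheta_0\in[0,\pi]$. Then $|I|\le\frac\pi\ell(\sin\vartheta_0+\frac\pi\ell)$. For real $\vartheta$ and $\tau$,
$$\begin{aligned}
|\cos(\vartheta+i\tau)-\cos\vartheta_0|^2&=4\Big(\sin^2\tfrac{\vartheta+\vartheta_0}2+\sinh^2\tfrac\tau2\Big)\Big(\sin^2\tfrac{\vartheta-\vartheta_0}2+\sinh^2\tfrac\tau2\Big)\\
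&\ge\tfrac19\tau^2(\sin\vartheta_0+|\tau|)^2 .
\end{aligned}$$
So the complex points within distance $\Gamma|I|$ of the midpoint have $|\tau|\le3\pi\Gamma/\ell$.

Suppose $w\in\mathbb P^p$ and $\|w\|_{L^\infty(\hat K)}=1$. Bernstein's growth inequality, applied in each variable, bounds $w_c$ by $e^{3\pi d\Gamma p/\ell}\le e^q$ on the polydisc of radius $\Gamma$. Let $T_cw$ be the Taylor polynomial of degree $q$ of $w_c$ at the origin. Cauchy's estimates give
$$\|w_c-T_cw\|_{W^{m,\infty}(Q)}\le C(2e/\Gamma)^q.\tag{13}$$

Let $A_c$ be the normalized pull-back of $A$ to $c$. Passing from a parallelepiped to one of its cells only increases the moduli of the pulled-back coefficients. Hence $|A_cw_c|\le C|Aw|\circ\Psi_c$.

Let $Y$ consist of all $w\in\mathbb P^p$ such that, for every cell, $T_cw$ lies in the subspace given by (12) for $A_c$. Its codimension is at most $C\ell^dq^{d-1}\le C_2p^d/q$. Take $w\in Y$ with maximum modulus one, attained in the closure of a cell $c$. By (12) and (13),
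$$1\le C_1^q\|A_cw_c\|_Q+C(2eC_1/\Gamma)^q .$$
Choose $\Gamma$ so that the last term is at most $1/2$ for all $q\ge1$. Since $\|A_cw_c\|_Q\le C\ell^d\|Aw\|_{\hat K}$, we obtain
$$\|Aw\|_{\hat K}\ge p^{-d}C^{-q}\|w\|_{\hat K}\qquad\forall w\in Y.$$
By the min-max principle, $\sigma_{n+1}\ge p^{-d}C^{-q}$ whenever $n\ge C_2p^d/q$.

Given $n$, take $q=\max(m,\lceil C_2p^d/n\rceil)$, which is at most $Cp^d/n$. If $q\le p$, this proves (b). If $q>p$, then $p\le Cp^d/n$ and (b) follows from (a). ∎

### 4.5 Sharpness

*Proof of Theorem 3.1(c).* The first statement was shown in Section 2.1. For the second, we construct many localized polynomials and an operator that annihilates each of them where it is large.

Let $\Gamma=\lceil8e\,4^d\rceil$ and $q=\lfloor c_0p^d/n\rfloor$, with $c_0$ small. We prove
$$\sigma_{n+1}\le Cp^{3m+2d}e^{-q}.\tag{14}$$
For any operator, all $\sigma_i$ are at most $Cp^{2m}$, so we may assume $q\ge1$. Put $\ell=\lfloor p/(6d\Gamma q)\rfloor$. Since $n\ge p^{d-1}/(d-1)!$, a small $c_0$ ensures $\ell\ge1$ and
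$$\ell^d\binom{q+d-1}{d-1}\ge c\,p^d/q>n.\tag{15}$$
We may also assume $\ell^de^{-q}\le1/2$, since otherwise (14) again follows from $\sigma_i\le Cp^{2m}$.

Let $j=2\Gamma\ell+1$, let $T_j$ be the Chebyshev polynomial, and define $\psi(z)=2T_j(z/2)/(zT_j'(0))$. This is a polynomial of degree $j-1$. Substituting $z/2=\sin\phi$ gives $\psi=\sin(j\phi)/(j\sin\phi)$, so
$$|\psi(z)|\le\min\Big(1,\frac2{j|z|}\Big)\quad(|z|\le2),\qquad\psi(z)\ge\tfrac12\quad(|z|\le1/j).$$
For each centre $\xi\in\ell^{-1}\{0,\dots,\ell-1\}^d$, put $\chi_\xi(x)=\prod_l\psi(x_l-\xi_l)^{2q}$. Consider the polynomials
$$w=\sum_\xi\chi_\xi g_\xi,\qquad g_\xi\in\mathbb P^q\text{ independent of }x_1.$$
They have degree at most $2dqj\le p$.

Assign each point of $Q$ to a nearest centre $\xi$ in the maximum norm, and define there
$$Lv=\chi_\xi\,\partial_1^m(v/\chi_\xi).$$
This operator satisfies Assumption 1. It annihilates $\chi_\xi g_\xi$ on the set assigned to $\xi$.

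Let $G_\xi$ be the maximum of $|g_\xi|$ on the cube $|x-\xi|_\infty\le1/j$, and let $G=\max_\xi G_\xi$. If $x\in Q$ and $|x-\xi|_\infty\ge1/(2\ell)$, then $\varrho=j|x-\xi|_\infty\ge\Gamma$. Bernstein's growth inequality on the line through $\xi$ and $x$ gives
$$|\chi_\xi g_\xi(x)|\le(2/\varrho)^{2q}(2\varrho)^qG\le4^{-dq}e^{-q}G .$$
This region is a union of boxes with sides at least $1/(2\ell)$. By Markov's inequality, the derivatives of order at most $m$ obey the same bound there, multiplied by $Cp^{3m}$. Summing over the centres gives
$$|A_Kw|\le Cp^{3m+d}4^{-dq}e^{-q}G\quad\text{a.e. in }Q.$$
On the small cube around a centre with $G_\xi=G$, we find
$$\|w\|_{L^\infty(Q)}\ge4^{-dq}(1-\ell^de^{-q})G\ge\tfrac12\,4^{-dq}G .$$
In particular, $(g_\xi)_\xi\mapsto w$ is injective, so by (15) these polynomials form a space of dimension greater than $n$. The inverse inequality $\|w\|_{L^\infty(Q)}\le Cp^d\|w\|_Q$ and the min-max principle give (14). ∎

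### 4.6 Systems

Let $V=\prod_{j=1}^J\mathbb P^{p_j}$, and let $P$ be a constant-coefficient system acting on $(u_1,\dots,u_J)$. Given $t\in\mathbb Z^J$, assign the weight $|\alpha|-t_j$ to the term $\partial^\alpha u_j$. The principal part $P^t$ keeps, in each row, the nonzero terms of largest weight.

**Theorem 4.3.** *Let $\mathcal A$ be a compact set of constant-coefficient systems of fixed size and bounded order. Suppose that each $P\in\mathcal A$ has weights $t$ with $\dim\ker(P^t|_V)\le n$. Then there is $c=c(\mathcal A,V)>0$ with the following property. For every measurable map $x\mapsto P_x\in\mathcal A$, every subspace $W\subset V$ of dimension $n+1$ contains some $w\ne0$ with*
$$\|Aw\|_Q\ge c\|w\|_Q,\qquad\text{where }Aw(x)=(P_xw)(x).$$

The first half of the proof adapts the classical constant-rank argument for osculating spaces; compare [8].

*Proof.* Fix $W$ and an orthonormal basis $(w_i)$. We claim that for almost every $x_0$, no $P\in\mathcal A$ satisfies $(Pw)(x_0)=0$ for all $w\in W$.

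For $t\in\mathbb Z^J$ and $s\in\mathbb Z$, let $H^{t,s}(x)$ be the matrix whose $i$-th column lists the derivatives of $w_i$ at $x$ of weight at most $s$. These countably many matrices have polynomial entries. Outside a null set, each of them therefore has locally constant rank. Let $x_0$ lie outside this null set, and suppose that $P\in\mathcal A$ annihilates $W$ at $x_0$. Choose $t$ as in the hypothesis.

A nonzero row of $P$ with largest weight $s$ lies in the left kernel of $H^{t,s}(x_0)$. By constant rank, it extends to an analytic section of this kernel near $x_0$. The section is a differential operator of weight at most $s$ that annihilates $W$ on a neighbourhood of $x_0$.

Give the monomial $(x-x_0)^\beta e_j$ the grade $|\beta|-t_j$. Let $w\in W$ have lowest-grade part $w^{\rm low}$, of grade $k$. Apply the extended row to $w$. The Taylor term of degree $k-s$ of the result is the corresponding row of $P^tw^{\rm low}$. Hence $P^tw^{\rm low}=0$. Filtering $W$ by grade shows that these lowest parts span a subspace of $V$ of dimension $n+1$. This contradicts the hypothesis and proves the claim.

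By the claim and the compactness of $\mathcal A$,
$$\int_Q\min_{P\in\mathcal A}\sum_i|(Pw_i)(x)|^2\,dx>0 .$$
This integral is continuous on the compact set of orthonormal $(n+1)$-frames in $V$, so it has a positive minimum. That minimum is a lower bound for $\sum_i\|Aw_i\|_Q^2$. ∎

Suppose that the local operators take values in $\mathcal A$ after pull-back and scaling. Then the proofs of Corollaries 3.2 and 3.3 apply unchanged, with $\Theta=\Theta(\mathcal A,V,R,k)$. We do not obtain an explicit dependence on the degree for systems.

**Remark 4.4 (Douglis–Nirenberg systems).** Let $\mathcal A$ consist of the square systems whose entries have order at most $s_i+t_j$, whose coefficients are bounded by $C_{\mathcal A}$, and whose principal determinant has a coefficient of modulus at least $1/C_{\mathcal A}$. Take $p_j=p+t_j$.

Then $P^t$ maps $V$ onto $\prod_i\mathbb P^{p-s_i}$. Indeed, in the Fischer inner product $(x^\alpha,x^\beta)=\alpha!\,\delta_{\alpha\beta}$, its adjoint is multiplication by a polynomial matrix with nonzero determinant, which is injective. So Theorem 4.3 applies with
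$$n=\sum_j\dim\mathbb P^{p+t_j}-\sum_i\dim\mathbb P^{p-s_i}.$$
Ellipticity is not required. This covers first-order hyperbolic systems, elasticity and Stokes-type systems, written in non-divergence form with measurable coefficients. For Stokes-type systems $n=d(\dim\mathbb P^p-\dim\mathbb P^{p-2})$, as in the constant-coefficient case [12].

## 5 Applications

### 5.1 Exponential convergence on a fixed mesh

Fix a mesh of polytopes, and suppose that the solution satisfies
$$\inf_{v\in\mathbb P^p}\|u-v\|_{k,K}\le C_ue^{-bp}\qquad\text{for all $K$ and $p$}.\tag{16}$$
This holds for some $b>0$ if each $u|_K$ extends analytically to a neighbourhood of $\overline K$ [18].

**Corollary 5.1.** *Let Assumption 1 and (16) hold, and let $0<b'<b$. There is $C_*$, depending only on $m$, the mesh and $b-b'$, such that the choice $n=\lceil C_*p^{d-1}\rceil$ gives*
$$\|u-\Pi_Ku\|_{k,K}\le Ce^{-b'p}$$
*for all large $p$. If Assumption 3 holds, with $M_h/\alpha_h$ and $c_K$ growing at most polynomially in $p$, then also $\|u-u_h\|_{\mathbb V_h}\le Ce^{-b'p}$.*

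*Proof.* For large $C_*$ we have $n\ge N_p$, and Corollary 3.2 gives $\Theta\le p^{2k+d}e^{Cp/C_*}$. Choose $C_*$ with $C/C_*<b-b'$ and apply Corollaries 3.2 and 3.3. ∎

In terms of the number $\mathtt{ndof}$ of global unknowns, the bound is $\exp(-c\,\mathtt{ndof}^{1/(d-1)})$, compared with $\exp(-c\,\mathtt{ndof}^{1/d})$ for the underlying method. No regularity of the coefficients is used.

### 5.2 The degenerate diffusion-advection-reaction equation

Consider the real equation
$$Lu=-\operatorname{div}(\mathsf D\nabla u)+\beta\cdot\nabla u+\gamma u=f$$
on a Lipschitz polytope $\Omega$. The matrix $\mathsf D$ is constant, symmetric and positive semidefinite, with norm $\varepsilon\in[0,1]$. We assume $\beta\in W^{1,\infty}(\Omega)^d$, $\gamma\in L^\infty(\Omega)$ and $\gamma-\frac12\operatorname{div}\beta\ge\gamma_0>0$. With $\mathbf n$ the unit normal, we prescribe $u=g_D$ where $\mathbf n\cdot\mathsf D\mathbf n>0$ or $\beta\cdot\mathbf n<0$.

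This includes transport with stagnation points, convection-dominated diffusion and equations of Kolmogorov type. Take $m=2$ if $\mathsf D\ne0$ and $m=1$ otherwise. Assumption 1 holds, because $\operatorname{div}\beta=0$, and hence $\gamma\ge\gamma_0$, almost everywhere on $\{\beta=0\}$.

We use shape-regular simplicial meshes with $h_K\le1$, and choose $F_K$ to be a similarity of ratio comparable to $h_K$. The underlying method combines the interior penalty and upwind forms [6] with a standard least-squares term. With $\tau_K=h_K^2/(\varepsilon+h_K)$ and $\delta_F=\mathbf n\cdot\mathsf D\mathbf n/h_F$, set
$$\begin{aligned}
a_h(v,z)={}&\sum_K\Big[(\mathsf D\nabla v,\nabla z)_K+(\beta\cdot\nabla v+\gamma v,z)_K+\tau_K(Lv,Lz)_K+\big(|\beta\cdot\mathbf n|(v-v^{\rm ext}),z\big)_{\partial_-K}\Big]\\
&+\sum_F\Big[\eta_0\delta_F([\![v]\!],[\![z]\!])_F-(\{\mathsf D\nabla v\}\cdot\mathbf n,[\![z]\!])_F-([\![v]\!],\{\mathsf D\nabla z\}\cdot\mathbf n)_F\Big].
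\end{aligned}$$
Here $[\![\cdot]\!]$ and $\{\cdot\}$ are the jump and average on a facet $F$, and $\partial_-K$ is the inflow boundary of $K$. The exterior trace $v^{\rm ext}$ is zero on $\partial\Omega$, and $\eta_0$ is a sufficiently large penalty parameter. The right-hand side is
$$\ell_h(z)=\sum_K(f,z+\tau_KLz)_K+(|\beta\cdot\mathbf n|g_D,z)_{\partial_-\Omega}+\sum_{F\subset\partial\Omega}(g_D,\eta_0\delta_Fz-\mathsf D\nabla z\cdot\mathbf n)_F ,$$
and the norm is
$$\|v\|_{\mathbb V_h}^2=\sum_K\Big(\|\mathsf D^{1/2}\nabla v\|_K^2+\|v\|_K^2+\tau_K\|\beta\cdot\nabla v\|_K^2\Big)+\sum_F\big\|(\delta_F+|\beta\cdot\mathbf n|)^{1/2}[\![v]\!]\big\|_F^2 .$$

**Corollary 5.2.** *Let $u\in H^{p+1}(\Omega)$, and let $u_h\in u_{\mathbb L}+\mathbb T_h$ be the Galerkin solution with $n=N_p$. Then*
$$\|u-u_h\|_{\mathbb V_h}^2\le C\sum_K(\varepsilon+h_K)\,h_K^{2p}\,|u|_{H^{p+1}(K)}^2 .$$
*The constant depends only on $d$, $p$, $\eta_0$, $\gamma_0$, $\|\beta\|_{W^{1,\infty}}$, $\|\gamma\|_{L^\infty}$ and the shape regularity.*

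*Proof.* We verify Assumption 3 with $\mathbb W_h=\mathbb T_h$, $k=2$ and $c_K\simeq\tau_K^{-1}=\varepsilon h_K^{-2}+h_K^{-1}$. Consistency follows from integration by parts.

For $z\in\mathbb V_h$, the advection and reaction terms of $a_h(z,z)$ are at least
$$\gamma_0\|z\|_\Omega^2+\tfrac12\sum_F\big\||\beta\cdot\mathbf n|^{1/2}[\![z]\!]\big\|_F^2 .$$
The diffusion terms are coercive by the discrete trace inequality and the bound $|\mathsf D\nabla z\cdot\mathbf n|\le(\mathbf n\cdot\mathsf D\mathbf n)^{1/2}|\mathsf D^{1/2}\nabla z|$. An inverse inequality gives
$$\tau_K\|Lz-\beta\cdot\nabla z\|_K^2\le C\big(\|\mathsf D^{1/2}\nabla z\|_K^2+\|z\|_K^2\big).\tag{17}$$
Together these imply $a_h(z,z)\ge c\|z\|_{\mathbb V_h}^2$.

For continuity, integrate the advection term by parts. The advection and reaction terms of $a_h(v,z)$ become
$$\sum_K\Big[\big(v,(\gamma-\operatorname{div}\beta)z-\beta\cdot\nabla z\big)_K+\big(|\beta\cdot\mathbf n|v,z-z^{\rm ext}\big)_{\partial K\setminus\partial_-K}\Big].$$
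We also have
$$\|v\|_{\partial K}^2+h_K^2\|\nabla v\|_{\partial K}^2\le Ch_K^{-1}\|v\|_{2,K}^2,\qquad\|Lv\|_K\le C\tau_K^{-1}\|v\|_{2,K}.$$
With (17) and the Cauchy–Schwarz inequality, these give $|a_h(v,z)|\le C\|v\|_\star\|z\|_{\mathbb V_h}$ and $\|v\|_{\mathbb V_h}\le\|v\|_\star$.

Finally, $\inf_{v\in\mathbb P^p}\|u-v\|_{2,K}\le Ch_K^{p+1}|u|_{H^{p+1}(K)}$ by the Bramble–Hilbert lemma. Corollary 3.3 completes the proof. ∎

This is the rate of the full DG method. It requires neither a lower bound on $|\beta|$ nor a bound on the mesh Péclet number, and it applies to the operator of Section 2.2.

## References

1. I. Babuška and R. Lipton. Optimal local approximation spaces for generalized finite element methods with application to multiscale problems. *Multiscale Model. Simul.* 9, 2011.
2. P. Borwein and T. Erdélyi. *Polynomials and Polynomial Inequalities.* Springer, 1995.
3. J. Bourgain and A. Klein. Bounds on the density of states for Schrödinger operators. *Invent. Math.* 194, 2013.
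4. Yu. A. Brudnyi and M. I. Ganzburg. On an extremal problem for polynomials in $n$ variables. *Math. USSR-Izv.* 7, 1973.
5. V. M. Calo, A. Ern, I. Muga and S. Rojas. An adaptive stabilized conforming finite element method via residual minimization on dual discontinuous Galerkin norms. *Comput. Methods Appl. Mech. Engrg.* 363, 2020.
6. D. A. Di Pietro and A. Ern. *Mathematical Aspects of Discontinuous Galerkin Methods.* Springer, 2012.
7. S. Gómez, C. Perinati, P. Stocker and I. Voulis. Embedded Trefftz DG method for reaction-diffusion problems on anisotropic meshes. arXiv:2606.03845, 2026.
8. P. Griffiths and J. Harris. Algebraic geometry and local differential geometry. *Ann. Sci. École Norm. Sup.* 12, 1979.
9. M. Hauck, C. Ma and D. Peterseim. Local approximation of $A$-harmonic functions and the super-localization conjecture. arXiv:2610.25230, 2026.
10. W. K. Hayman. The local growth of power series: a survey of the Wiman–Valiron method. *Canad. Math. Bull.* 17, 1974.
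11. L.-M. Imbert-Gérard, A. Moiola, C. Perinati and P. Stocker. Polynomial quasi-Trefftz DG for PDEs with smooth coefficients: elliptic problems. arXiv:2408.00392, 2024.
12. P. L. Lederer, C. Lehrenfeld and P. Stocker. Trefftz discontinuous Galerkin discretization for the Stokes problem. *Numer. Math.* 156, 2024.
13. P. L. Lederer, C. Lehrenfeld, P. Stocker and I. Voulis. Embedded Trefftz DG framework for the analysis of discretizations with local-global decompositions. arXiv preprint, December 2024.
14. C. Lehrenfeld and P. Stocker. Embedded Trefftz discontinuous Galerkin methods. *Internat. J. Numer. Methods Engrg.* 124, 2023.
15. A. Lozinski. A primal discontinuous Galerkin method with static condensation on very general meshes. *Numer. Math.* 143, 2019.
16. C. Perinati, L.-M. Imbert-Gérard, A. Moiola and P. Stocker. A discontinuous Galerkin method for elliptic-hyperbolic equations: the Tricomi problem. arXiv:2604.06910, 2026.
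17. T. Ransford. *Potential Theory in the Complex Plane.* Cambridge University Press, 1995.
18. J. Siciak. On some extremal functions and their applications in the theory of analytic functions of several complex variables. *Trans. Amer. Math. Soc.* 105, 1962.
19. P. Stocker and I. Voulis. Embedded Trefftz DG method for the Helmholtz equation. arXiv:2603.13034, 2026.
20. P. Stocker, I. Voulis, C. Lehrenfeld and P. L. Lederer. Embedded Trefftz DG method for steady Navier–Stokes flow. Part I: Oseen linearization. arXiv:2606.13229, 2026.
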